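\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{situ}[thm]{Situation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathscr U}
\newcommand{\F}{\mathcal F}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bx}{\mathbf x}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\dbar}{\overline\partial}

\begin{document}

\title[Compatible Kuranishi structures on moduli spaces of disks]
{A local construction of compatible Kuranishi structures on the moduli spaces of pseudo-holomorphic disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

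\begin{abstract}
Fukaya, Oh, Ohta and Ono proved that the moduli spaces of pseudo-holomorphic disks bounding a relatively spin Lagrangian submanifold form a tree-like K-system. We give a shorter proof, which includes interior marked points, parameters, and uniqueness up to pseudo-isotopy. We use the same analysis on a single moduli space as they do. In place of their inductive choice of quasi-components, we put obstruction sections on all the small disks along which a curve crosses certain fixed charts of the target, and select finitely many of them by one inequality. The resulting spaces split over disk components by definition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article gives a new proof of the main theorem of Fukaya, Oh, Ohta and Ono's paper \cite{II}. Let $L$ be a compact relatively spin Lagrangian submanifold of a compact or tame symplectic manifold $(X,\omega)$. Let $\M_{k+1}(\beta)$ be the moduli space of stable disks of class $\beta$ with $k+1$ boundary marked points. The theorem equips all these spaces at once with Kuranishi structures for which
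\begin{equation}\label{eq:bdry}
\partial\M_{k+1}(\beta)\cong
\coprod_{\substack{k_1+k_2=k+1\\ \beta_1+\beta_2=\beta}}\ \coprod_{i=1}^{k_1}
\M_{k_1+1}(\beta_1)\,{}_{\ev_i}\!\times_{\ev_0}\M_{k_2+1}(\beta_2),
\end{equation}
with analogous formulas at the corners. Such a collection is called a tree-like K-system. It is the geometric input for the filtered $A_\infty$ algebra of $L$.

The analysis on a single moduli space is done in \cite{exp,I}. It produces a Kuranishi structure from \emph{obstruction bundle data}, which are finite-dimensional spaces of $(0,1)$-forms attached to the curves. What remains is to choose these data for all $k$ and $\beta$ so that they split over the disk components of every nodal curve. This is the main difficulty in \cite{II}, where Sections 7 and 8 resolve it in three stages.
\begin{enumerate}
\item[(i)] Obstruction spaces are transported from reference curves along chains of approximate degenerations, with uniform control of the constants along each chain.
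\item[(ii)] Equivalence classes of chains, called quasi-components, are made into a topological space over each moduli space.
\item[(iii)] An open subset and a proper subset of this space are chosen by induction: first over the boundary, then near it, then in the interior.
\end{enumerate}
Our proof uses none of these stages. Its steps are as follows.
\begin{enumerate}
\item We fix countably many charts of $X$ and consider \emph{all} the \emph{sheets} of a curve over them. A sheet is a small disk in the domain which crosses a chart in a standard way (Definition \ref{def:sheet}).
\item We fix a sequence of functions $f_a$. Each gives a $(0,1)$-form on every sheet over one of the charts. By Baire's theorem these forms can be made linearly independent on every curve (Proposition \ref{prop:indep}).
\item We keep the $a$-th form on a sheet when a weighted energy, measured from that sheet, is at least a constant $c_a$. If $c_a$ tends to infinity slowly enough, the forms we keep are finite in number and give transversality (Proposition \ref{prop:good}).
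\end{enumerate}
None of these definitions looks past a boundary node. So no compatibility has to be arranged, and nothing has to be extended from the boundary of a moduli space.

Section \ref{sec:statement} states the results and Section \ref{sec:review} reviews what we quote. Section \ref{sec:corner} deduces \eqref{eq:bdry} from the splitting, by the argument of \cite[Section 6]{II}. Steps (1) and (2) are in Section \ref{sec:ex1}, and step (3) is in Section \ref{sec:ex2}. Section \ref{sec:unique} treats parameters and uniqueness.

Several ideas come from earlier work. Local transversals, and the selection of obstruction spaces by closed conditions, go back to \cite{FO}. Our Lemma \ref{lem:disjoint} is a version of the counting argument in \cite[Lemma 8.7]{II}. Direct sums are obtained by perturbation, on one moduli space, in \cite[Lemma 11.7]{I}. Using all intersections with a transversal, rather than chosen ones, is familiar from Cieliebak--Mohnke \cite{CM} and Pardon \cite{Pa}. The comparison of two systems through a third one is from \cite[Section 9]{II}.

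Among later works, Daemi--Fukaya \cite{DF} carry out a related construction for divisor complements, and \cite[Section 13]{AFOOO} builds on the construction of \cite{II}. Hirschi--Hugtenburg \cite{HH} use global Kuranishi charts. There the boundary strata agree with fiber products up to equivalence and are joined to them by cubical cobordisms, which is a different statement from \eqref{eq:bdry}.

\begin{rem}
No result of \cite{II} is used in our proofs. Besides textbook facts on pseudo-holomorphic curves, we quote Theorem \ref{thm:single} and Proposition \ref{prop:open}, which concern one moduli space at a time, and the orientations of \cite[Chapter 8]{book}. The proof in \cite{II} relies on these three inputs as well.
\end{rem}

\section{Statement of the results}\label{sec:statement}

\begin{situ}\label{situ}
Let $(X^{2n},\omega)$ be compact or tame at infinity, and let $L\subset X$ be a compact Lagrangian submanifold with a relative spin structure. Let $P$ be a compact oriented manifold with corners, and let $\{J_t\}_{t\in P}$ be a smooth family of $\omega$-tame almost complex structures. For noncompact $X$, tameness at infinity is understood uniformly in $t$. $\diamond$
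\end{situ}

For $\beta\in H_2(X,L;\Z)$ and $k,\ell\ge0$, let $\M_{k+1,\ell}(\beta)$ be the space of pairs $(t,\bp)$, where $\bp=(\Sigma,\vec z,\vec{\mathfrak z},u)$ is the isomorphism class of a stable $J_t$-holomorphic disk of class $\beta$ with boundary on $L$. It has cyclically ordered boundary marked points $\vec z=(z_0,\dots,z_k)$ and $\ell$ interior marked points $\vec{\mathfrak z}$. With the stable map topology this space is compact and metrizable.

Let $\mathcal G(k+1,\ell,\beta)$ be the set of planar rooted trees $\mathfrak T$ with $k+1$ exterior vertices, one of them the root, decorated as follows. Each interior vertex $v$, of valency $k_v+1$, carries a class $\beta_v$ and a set $l_v$. The $\beta_v$ sum to $\beta$ and the $l_v$ partition $\{1,\dots,\ell\}$. Either $\omega(\beta_v)>0$, or $\beta_v=0$ and $k_v+2\#l_v\ge2$. Let $\M(\mathfrak T)$ be the fiber product of the spaces $\M_{k_v+1,\#l_v}(\beta_v)$, with one matching condition in $P\times L$ for each interior edge.

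We follow \cite{Springer} for K-spaces (spaces with Kuranishi structure) and their normalized corners $\widehat S_m$. As in \cite[Remark 6.1]{II}, Kuranishi structures and their isomorphisms are taken as germs. The next statement is \cite[Theorem 2.16]{II}. We keep its numbering, in which (I) and (II) impose no condition.

\begin{thm}\label{thm:main}
In Situation \ref{situ}, the spaces $\M_{k+1,\ell}(\beta)$ carry Kuranishi structures with corners such that the following hold.
\begin{enumerate}
\item[(III)] The evaluation map to $P\times L^{k+1}\times X^\ell$ is strongly smooth, and its component $(\ev_P,\ev_0)$ is weakly submersive.
\item[(IV)] The space is empty if $\omega(\beta)<0$.
\item[(V)] If $\omega(\beta)=0$, it is empty unless $\beta=0$ and $k+2\ell\ge2$. In that case it is the product of $P\times L$ with the moduli space of stable marked disks.
\item[(VI)] Its dimension is $\mu(\beta)+n+k-2+2\ell+\dim P$, where $\mu$ is the Maslov index.
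\item[(VII)] It is oriented.
\item[(VIII)] Below any bound on $\omega(\beta)$, only finitely many $\beta$ have a nonempty moduli space.
\item[(IX),\,(X)] There are isomorphisms of K-spaces, compatible with evaluation,
\begin{equation}\label{eq:corner}
\widehat S_m\M_{k+1,\ell}(\beta)\cong\coprod_{\mathfrak T,\,m'}\M(\mathfrak T)|_{\widehat S_{m'}P}.
\end{equation}
Here $\mathfrak T\in\mathcal G(k+1,\ell,\beta)$ has $m-m'$ interior edges. For $m=1$ they respect orientations, with the signs of \cite[(21.15), (21.16)]{Springer}.
\item[(XI)] Under these isomorphisms, the covering $\widehat S_{m_2}\widehat S_{m_1}\to\widehat S_{m_1+m_2}$ is the identity on each fiber product.
\item[(XII)] Permutations of the interior marked points act on the K-spaces. They preserve orientations and are compatible with evaluation and with \eqref{eq:corner}.
\end{enumerate}
\end{thm}

When $P$ is a point, such a collection is a \emph{tree-like K-system with interior marked points}, and its part with $\ell=0$ gives \cite[Theorem 2.5]{II}. When $P=[1,2]$, it is a \emph{pseudo-isotopy} between the systems at its ends. The ends can be prescribed, which gives the uniqueness in \cite[Theorems 2.8 and 2.21]{II}.

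\begin{thm}\label{thm:unique}
Let $P=[1,2]$, and let $J_t$ be constant near both ends, as can be arranged by reparametrization. Take any disk-component-wise systems of obstruction bundle data \textup{(}Definition \ref{def:cw}\textup{)} for $J_1$ and for $J_2$. Then the moduli spaces of $\{J_t\}$ carry a pseudo-isotopy between the two resulting K-systems, which is a product near the ends.
\end{thm}

Until Section \ref{sec:unique}, $P$ is a point.

\section{Review of obstruction bundle data}\label{sec:review}

\subsection{Convergence}
Write $\M=\M_{k+1,\ell}(\beta)$. Following \cite[Section 4]{I}, let $\mathcal X\supset\M$ be the set defined in the same way with maps that are only required to be $C^2$ on each component. The group $\Aut^+(\bx)\supset\Aut(\bx)$ of extended automorphisms of $\bx\in\mathcal X$ is allowed to permute the interior marked points.

An \emph{auxiliary marking} is a list of extra interior points that makes the domain stable. Fix one for $\bp\in\M$. A \emph{thick part} of $\Sigma_\bp$ is the complement of a small neighborhood of the nodes. It is identified with a subset of each nearby domain by trivializing the universal curve. We write $\bx_i\to\bp$ if the $\bx_i$ have auxiliary markings such that
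\begin{itemize}
\item the stable domains converge to that of $\bp$;
\item $u_i\to u_\bp$ in $C^2$ on every thick part;
\item $u_i(y_i)\to u_\bp(y)$ whenever $y_i\to y$ in the universal curve.
\end{itemize}
A subset of $\mathcal X$ is a \emph{neighborhood} of $\bp$ if it contains a tail of every such sequence. This is the sequential form of \cite[Definition 4.12]{I}, and it does not depend on the marking of $\bp$. On $\M$ it gives the stable map topology, and there the convergence on thick parts is $C^\infty$.

We will twice \emph{add points} to a convergent sequence. Mark a fixed number of further interior points on each $\Sigma_i$. After passing to a subsequence and discarding repeated points, the domains converge to a stable curve $\widehat\Sigma$. Forgetting the new points gives a contraction $\kappa:\widehat\Sigma\to\Sigma_\bp$, and
\begin{equation}\label{eq:add}
u_i(y_i)\to u_\bp(\kappa(y))\quad\text{whenever }y_i\to y\in\widehat\Sigma.
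\end{equation}
Since $\bp$ is stable, $\kappa$ is the canonical contraction of $(\widehat\Sigma,\vec z,\vec{\mathfrak z},u_\bp\circ\kappa)$ to a stable map.

\begin{lem}\label{lem:limit}
Suppose that $\bx_i\to\bp$ and $\bx_i\to\bp'$, by means of two sequences of auxiliary markings. Along a subsequence there is an isomorphism $g:\bp\to\bp'$ such that $y_i\to y$ for the first markings implies $y_i\to g(y)$ for the second.
\end{lem}

\begin{proof}
Use both markings together. We get contractions $\kappa,\kappa'$ of one curve $\widehat\Sigma$, and $u_\bp\circ\kappa=u_{\bp'}\circ\kappa'$ by \eqref{eq:add}. Both contract this map to a stable one, so $\kappa'=g\circ\kappa$ for an isomorphism $g$.
\end{proof}

\subsection{The data and their Kuranishi structure}
Let $D_\bp$ be the linearized Cauchy--Riemann operator. It acts on sections of $u_\bp^*TX$ that are continuous at the nodes and tangent to $L$ on the boundary. Let $E$ be a finite-dimensional space of smooth $u_\bp^*TX$-valued $(0,1)$-forms. We call $\bp$ \emph{$E$-regular} if
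\[
D_\bp\xi\equiv\eta\pmod E,\qquad \xi(z_0)=\xi_0
\]
is solvable for every $(0,1)$-form $\eta$ and every $\xi_0\in T_{u_\bp(z_0)}L$. By elliptic regularity the choice of Sobolev completion does not matter.

\begin{defn}[{\cite[Definition 5.1]{I}}]\label{def:obd}
\emph{Obstruction bundle data} on $\M$ consist of a neighborhood $\U_\bp\subset\mathcal X$ of each $\bp\in\M$ and, for each $\bx\in\U_\bp$, a finite-dimensional space $E_\bp(\bx)$ of $C^2$ sections of $u_\bx^*TX\otimes\Lambda^{0,1}$, subject to the following conditions.
\begin{enumerate}
\item[(O1)] The supports avoid the boundary, the nodes and the marked points.
\item[(O2)] (Smoothness.) Let $\bq\in\U_\bp\cap\M$, with any auxiliary marking and any trivialization over a large enough thick part. For $\bx$ near $\bq$, the space $E_\bp(\bx)$ is supported in the thick part, and depends only on the marked domain and on the restriction $u'$ of $u_\bx$ to the thick part. For each $r$ and all large $m$, its parallel transport to $u_\bq$ has a basis which is a $C^r$ function, with values in $L^2_m$, of the domain and of $u'\in L^2_m$.
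\item[(O3)] (Transversality.) $\bp$ is $E_\bp(\bp)$-regular.
\item[(O4)] (Semi-continuity.) $E_\bq(\bx)\subset E_\bp(\bx)$ if $\bq\in\U_\bp\cap\M$ and $\bx\in\U_\bp\cap\U_\bq$.
\item[(O5)] $E_\bp(\bx)$ is invariant under $\Aut^+(\bx)$.
\item[(O6)] $\Aut(\bp)$ acts effectively on $D_\bp^{-1}(E_\bp(\bp))/\mathfrak{aut}(\Sigma_\bp,\vec z,\vec{\mathfrak z})$.
\end{enumerate}
\end{defn}

We have included the transversality of $\ev_0$ in (O3). For (O4), a local version suffices:
\begin{enumerate}
\item[(O4$'$)] Each $\bp$ has an open neighborhood $W_\bp\subset\M$ such that, for every $\bq\in W_\bp$, the space $E_\bp(\bx)$ is defined and contains $E_\bq(\bx)$ for all $\bx$ near $\bq$.
\end{enumerate}

\begin{lem}\label{lem:shrink}
Suppose that each $E_\bp$ has constant rank and that \textup{(O4$'$)} holds. Then \textup{(O4)} holds after shrinking the $\U_\bp$.
\end{lem}

\begin{proof}
By (O4$'$) and compactness, only finitely many ranks occur. For each rank, consider the family of the $W_\bp$ of that rank, and choose a point-finite open refinement with the same union. Together these give a point-finite family of open sets $W_\alpha\subset W_{\bp_\alpha}$. Shrink each $\U_\bq$ so that, for the finitely many $\alpha$ with $\bq\in W_\alpha$, we have $\U_\bq\cap\M\subset W_\alpha$, and $E_\bq\subset E_{\bp_\alpha}$ on $\U_\bq$.

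Given $\bp$, choose $\alpha$ such that $\bp\in W_\alpha$ and $E_{\bp_\alpha}$ has the rank of $E_\bp$. Then $E_\bp=E_{\bp_\alpha}$ on $\U_\bp$. Every $\bq\in\U_\bp\cap\M$ lies in $W_\alpha$, so $E_\bq\subset E_\bp$ on $\U_\bp\cap\U_\bq$.
\end{proof}

We quote the next theorem from \cite[Theorem 7.1]{I}, together with the description of the charts in Sections 7 and 12.1 there. It rests on \cite[Theorem 6.4]{exp}.

\begin{thm}\label{thm:single}
The germ of obstruction bundle data canonically determines a germ of Kuranishi structure with corners on $\M$, of dimension $\mu(\beta)+n+k-2+2\ell$, with the following properties.
\begin{enumerate}
\item The Kuranishi neighborhood of $\bp$ is $U_\bp=\{\bx\text{ near }\bp:\dbar u_\bx\in E_\bp(\bx)\}$. The obstruction bundle has fibers $E_\bp(\bx)$ and the frames of \textup{(O2)}. The Kuranishi map is $\dbar$, and the coordinate changes are the inclusions.
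\item Choose an $\Aut^+(\bp)$-invariant auxiliary marking at immersed points of $u_\bp$, with invariant local transversals of codimension two. Then $U_\bp=V_\bp/\Aut(\bp)$, where $V_\bp$ consists of the nearby solutions with auxiliary points on the transversals. The smooth structure is characterized as follows. For each $r$ and large $m$, we get a $C^r$ embedding of $V_\bp$ by recording the moduli of the components of the domain, the gluing parameters, and the map on a thick part in $L^2_m$. The gluing parameters are inverse neck lengths, with an angle at each interior node. Those of the boundary nodes are the coordinates that define the corners.
\item The evaluation maps are strongly smooth, and $\ev_0$ is weakly submersive.
\end{enumerate}
\end{thm}

We also quote the openness of transversality. It is the linear part of the gluing theorem; see \cite[Section 7.1]{book} and \cite[Chapter 5]{exp}.

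\begin{prop}\label{prop:open}
Let $\bp_i\to\bp$ in $\M$. Let $E_i$ be spanned by forms $e_i^1,\dots,e_i^s$ which are supported in a fixed thick part and converge smoothly to forms spanning $E$. If $\bp$ is $E$-regular, then $\bp_i$ is $E_i$-regular for large $i$.
\end{prop}

\section{Disk-component-wise data and compatibility at the corners}\label{sec:corner}

\begin{defn}[{\cite[Definition 5.1]{II}}]\label{def:cw}
Obstruction bundle data on all the $\M_{k+1,\ell}(\beta)$ form a \emph{disk-component-wise system} if, for every $\mathfrak T$ and every $\bp=(\bp_v)\in\M(\mathfrak T)$,
\begin{equation}\label{eq:cw}
E_\bp(\bx)=\bigoplus_v E_{\bp_v}(\bx_v)
\end{equation}
whenever $\bx$ is obtained by joining, along $\mathfrak T$, curves $\bx_v$ close enough to the $\bp_v$. We also understand the germs of the data to be invariant under relabeling the interior marked points.
\end{defn}

When $P$ is a point, Theorem \ref{thm:main} follows from the next two theorems.

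\begin{thm}\label{thm:corner}
The Kuranishi structures of a disk-component-wise system satisfy \textup{(III)--(XII)}.
\end{thm}

\begin{thm}\label{thm:exist}
A disk-component-wise system exists in which $E_\bp=0$ whenever $u_\bp$ is constant.
\end{thm}

In Theorem \ref{thm:corner}, (V) is read as a statement about the underlying spaces. For the system of Theorem \ref{thm:exist} it also holds for the Kuranishi structures, since the obstruction bundles in class $0$ vanish.

\begin{proof}[Proof of Theorem \ref{thm:corner}]
Theorem \ref{thm:single} gives (III) and (VI). Positivity of area and Gromov compactness give (IV), (V) and (VIII).

An extended automorphism of $\bp$ fixes $z_0$ and preserves the cyclic order, so it fixes every boundary node. By Theorem \ref{thm:single}(2), $\widehat S_mU_\bp$ is therefore the disjoint union of the orbifolds $V_\bp^I/\Aut(\bp)$. Here $I$ runs over the sets of $m$ boundary nodes, and $V_\bp^I$ is the locus where their gluing parameters vanish. Cutting along $I$ gives a tree $\mathfrak T$ with $m$ interior edges and a point $(\bp_v)\in\M(\mathfrak T)$. Every such point over $\bp$ arises exactly once, and $\Aut(\bp)=\prod_v\Aut(\bp_v)$.

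For $\bp$, use the union of the auxiliary markings, transversals and trivializations of the $\bp_v$. By \eqref{eq:cw}, the condition $\dbar u_\bx\in E_\bp(\bx)$ splits into the conditions on the pieces $\bx_v$. So, near $\bp$, the set $V_\bp^I$ is the fiber product of the $V_{\bp_v}$. This fiber product is transverse, because at each interior edge the vertex farther from the root contributes its submersion $\ev_0$. The embedding of Theorem \ref{thm:single}(2) restricts on $V_\bp^I$ to the product of the embeddings of the $V_{\bp_v}$. Hence the identification is a diffeomorphism. It identifies the obstruction bundles by \eqref{eq:cw}, and it commutes with $\dbar$, with inclusions and with evaluation. This proves \eqref{eq:corner}. Cutting along $I_1$ and then along $I_2$ is the same as cutting along $I_1\cup I_2$, which is (XI).

The relative spin structure orients the determinant lines of the linearized problems. These orientations, and the signs at a boundary node, are given in \cite[Sections 8.1, 8.3 and 8.5]{book} and do not depend on the obstruction spaces. This gives (VII) and the signs in (IX). Finally, (XII) holds because the construction is canonical and the interior marked points contribute complex lines to the determinant.
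\end{proof}

\section{Existence of the data 1: sheets}\label{sec:ex1}

\subsection{The idea}
By unique continuation, one small disk on each nonconstant component can support enough forms for transversality. Choosing such disks coherently on all curves is difficult. We therefore take every disk that satisfies certain closed inequalities in one of a fixed list of charts of $X$. Taking all of them gives invariance and \eqref{eq:cw}. Closedness gives semi-continuity. Strict inequalities persist on nearby curves, which allows compactness arguments. This section produces infinitely many independent forms on each curve, and the next one selects finitely many.

\subsection{Sheets and their continuation}
Put $B_r=\{y\in\C:|y|<r\}$, and let $\iota:\C\to\C\times\R^{2n-2}=\R^{2n}$ be the inclusion. A \emph{chart} is a diffeomorphism $\varphi=(\varphi',\varphi'')$ from an open subset of $X$ onto the open ball of radius $8$ about $0$ in $\C\times\R^{2n-2}$. We call the boundary points, nodes and marked points of a domain \emph{special}. Each irreducible component is the Riemann sphere or the unit disk, so it makes sense to speak of M\"obius maps into it.

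\begin{defn}\label{def:sheet}
A \emph{sheet} of $\bp\in\M$ over $\varphi$ is a M\"obius map $\sigma$ from $B_4$ into a component of $\Sigma_\bp$, avoiding the special points, such that $\gamma=(\gamma',\gamma'')=\varphi\circ u_\bp\circ\sigma$ is defined on $B_4$ and
\begin{equation}\label{eq:sheet}
\gamma'(j)=j\quad(j=-1,0,1),\qquad |\gamma(0)|\le1,\qquad \|d\gamma-\iota\|\le\tfrac12.
\end{equation}
The sheet is \emph{strict} if all this holds on $\overline B_4$, with strict inequalities.
\end{defn}

Thus $\gamma$ is uniformly bi-Lipschitz and $|\gamma|\le7$. A sheet is determined by the three points $\sigma(j)$.

\begin{lem}\label{lem:disjoint}
For distinct sheets $\sigma$ of $\bp$ over $\varphi$, the disks $\sigma(\overline B_1)$ are disjoint. There are only finitely many such sheets.
\end{lem}

\begin{proof}
The map $\gamma'-\mathrm{id}$ is $\frac12$-Lipschitz and vanishes at $0$. So $\gamma'$ is an open embedding with $\gamma'(\overline B_1)\subset B_2\subset\gamma'(B_4)$. Hence $\sigma\circ(\gamma')^{-1}$ is a continuous right inverse of $\varphi'\circ u_\bp$ on $B_2$, along which $\varphi'\circ u_\bp$ is a local diffeomorphism. If two of the disks meet, the two right inverses agree at one point, hence on all of $B_2$. In particular they agree at $-1,0,1$, so the sheets are equal. Finally, \eqref{eq:sheet} bounds the area of each disk from below by a positive constant depending only on $\varphi$.
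\end{proof}

Recall that three distinct smooth points on a closed nodal curve of genus zero determine a unique holomorphic map of degree one to $\C\cup\{\infty\}$ with three prescribed distinct values at them. It is an isomorphism on one component and constant on the others. This \emph{cross-ratio} depends holomorphically on the curve, the three points and the argument \cite[Appendix D]{MS}. We apply this to the doubles of our domains. For a sheet, $\sigma^{-1}$ is the restriction of the cross-ratio $\zeta$ with $\zeta(\sigma(j))=j$.

Let $\sigma$ be a sheet of $\bp$, and let $\bx\in\mathcal X$ have an auxiliary marking which makes it close to $\bp$. By the implicit function theorem, the equation $\varphi'(u_\bx(y))=j$ has a unique solution near $\sigma(j)$. The \emph{continuation} $\sigma_\bx$ is the M\"obius map which sends each $j$ to this solution. As $\bx\to\bp$, it converges smoothly to $\sigma$ on compact subsets of $B_4$, and on $\overline B_4$ if $\sigma$ is strict. It need not satisfy the inequalities in \eqref{eq:sheet}. However, a strict sheet continues to a strict sheet of every nearby $\bq\in\M$.

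\begin{lem}\label{lem:cont}
Let $A$ be an $\Aut^+(\bp)$-invariant set of sheets of $\bp$ over $\varphi$. For $\bx$ near $\bp$, the set $A_\bx$ of their continuations is independent of the auxiliary marking of $\bx$ and is invariant under $\Aut^+(\bx)$. If $\bq\in\M$ is near $\bp$ and $\bx$ is close enough to $\bq$, then $A_\bx$ is obtained by continuing $A_\bq$.
\end{lem}

\begin{proof}
Suppose the first assertion fails along a sequence $\bx_i\to\bp$. Then the $\bx_i$ have two auxiliary markings which give different sets and which both exhibit convergence to $\bp$. The second may do so only after a relabeling of the interior marked points, which we can take to be fixed. Lemma \ref{lem:limit} gives $g\in\Aut^+(\bp)$ such that, along a subsequence, the first continuation of each $\sigma$ is the second continuation of $g\circ\sigma$. Since $gA=A$, this is a contradiction.

For the last assertion, use at $\bq$ the marking which makes it close to $\bp$, and apply the uniqueness in the implicit function theorem.
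\end{proof}

\begin{lem}\label{lem:compact}
Let $\bp_i\to\bp$ in $\M$, and let $\sigma_i$ be a sheet of $\bp_i$ over $\varphi$. Along a subsequence, the $\sigma_i$ are the continuations of one sheet of $\bp$ over $\varphi$.
\end{lem}

\begin{proof}
We may assume that the maps $\gamma_i$ converge uniformly to a bi-Lipschitz map $\gamma$. Add the three points $\sigma_i(j)$, obtaining $\kappa:\widehat\Sigma\to\Sigma_\bp$. Their cross-ratios $\zeta_i$ converge to a cross-ratio $\zeta$ on the double of $\widehat\Sigma$. The set $\zeta_i^{-1}(B_4)=\sigma_i(B_4)$ contains no special point of $\bp_i$, and $\varphi\circ u_i=\gamma_i\circ\zeta_i$ on it. Passing to the limit, $\zeta^{-1}(B_4)$ contains no boundary point and no original marked point, and by \eqref{eq:add}
\[
\varphi\circ u_\bp\circ\kappa=\gamma\circ\zeta\quad\text{on }\zeta^{-1}(B_4).
\]
This set is a disk in one component $C$ of $\widehat\Sigma$, with trees of spheres attached. The map $u_\bp\circ\kappa$ is nonconstant on $C$, so $\kappa$ does not contract $C$. On the trees the map is constant and there are no original marked points, so $\kappa$ contracts them to nonspecial points. Therefore $\sigma=\kappa\circ(\zeta|_C)^{-1}$ is a M\"obius map on $B_4$ which avoids the special points, and $\varphi\circ u_\bp\circ\sigma=\gamma$. The conditions \eqref{eq:sheet} pass to the limit, so $\sigma$ is a sheet. Since $\sigma_i(j)\to\sigma(j)$, its continuation is $\sigma_i$ for large $i$.
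\end{proof}

We say that a set of sheets \emph{covers} $\bp$ if every nonconstant component contains one of them.

\begin{lem}\label{lem:cover}
If finitely many strict sheets cover $\bp$, their continuations cover every nearby $\bq\in\M$. There is a countable set $\Phi$ of charts such that every stable disk is covered by strict sheets over charts in $\Phi$.
\end{lem}

\begin{proof}
A nonconstant component of $\bq$ is obtained by gluing some components of $\bp$, and has the sum of their homology classes. So one of those components is nonconstant. This proves the first assertion.

On a nonconstant component of $\bp$, choose a M\"obius map $\sigma_0$ centered at a nonspecial point where $du_\bp\ne0$. Choose coordinates $\psi$ on $X$ with $\psi\circ u_\bp\circ\sigma_0=\iota$ near $0$. For small $\delta$, the map $y\mapsto\sigma_0(\delta y)$ is a strict sheet over the chart obtained by restricting $\psi/\delta$. By the first assertion and compactness, finitely many charts suffice for each moduli space. There are countably many moduli spaces.
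\end{proof}

\subsection{Independent sections}
Let $\F$ be the Fr\'echet space of smooth maps $\C\to\R^{2n}$ supported in $\overline B_1$. It is a closed subspace of $C^\infty(\overline B_1,\R^{2n})$. Let $\sigma$ be a sheet over $\varphi$, or the continuation of one, and put $\zeta=\sigma^{-1}$. On $\sigma(\overline B_1)$, every $u^*TX$-valued $(0,1)$-form can be written uniquely as
\begin{equation}\label{eq:form}
(d\varphi)_u^{-1}\big(f\circ\zeta\big)\otimes d\bar\zeta,\qquad f:\overline B_1\to\R^{2n}.
\end{equation}
We call $f$ its \emph{local expression} in $\sigma$. For $f\in\F$, let $e(\sigma,f)$ be the form \eqref{eq:form}, extended by zero.

\begin{prop}\label{prop:indep}
There is a sequence $(\varphi_a,f_a)\in\Phi\times\F$, $a\ge1$, with the following properties.
\begin{enumerate}
\item For every $\varphi\in\Phi$, every $a_0$ and either parity, the $f_a$ with $\varphi_a=\varphi$ and $a>a_0$ of that parity are dense in $\F$.
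\item On every stable disk, the forms $e_{a,\sigma}=e(\sigma,f_a)$ are linearly independent. Here $a\ge1$ and $\sigma$ runs over all sheets over $\varphi_a$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a countable base of nonempty open sets of $\F$. List pairs $(\varphi_a,\mathcal O_a)$ of a chart in $\Phi$ and a basic open set, so that every such pair occurs for infinitely many $a$ of each parity. Any choice of $f_a\in\mathcal O_a$ satisfies (1).

Suppose $f_1,\dots,f_{a-1}$ are chosen. Consider all stable disks, and all finite linear combinations of the $e_{b,\tau}$ with $b<a$ on them. Let $K_a$ be the set of local expressions of these combinations in sheets over $\varphi_a$. If we fix the moduli space and bound the number of terms and the coefficients, we get a compact subset of $C^\infty(\overline B_1,\R^{2n})$, by compactness of the moduli space and Lemma \ref{lem:compact}. So $K_a\cap\F$ is a countable union of compact sets. Compact subsets of an infinite-dimensional Fr\'echet space are nowhere dense. By Baire's theorem we can choose $f_a\in\mathcal O_a\setminus K_a$.

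Suppose there is a nontrivial linear relation. Take a term $e_{a,\sigma}$ with nonzero coefficient and with $a$ maximal. By Lemma \ref{lem:disjoint}, the other terms of index $a$ vanish on $\sigma(\overline B_1)$. Taking local expressions in $\sigma$ gives $f_a\in K_a$, a contradiction.
\end{proof}

\section{Existence of the data 2: the cut-off}\label{sec:ex2}

\subsection{Active pairs}
A \emph{block} of $\bp$ is a disk component together with the trees of spheres attached to it. The \emph{entry point} of a block, or of an irreducible component, is $z_0$ if it contains $z_0$. Otherwise it is the node leading toward $z_0$. We regard a block as a stable disk, with its boundary nodes as marked points and its entry point as the zeroth one.

Consider the positive measure $\nu_\bp=u_\bp^*\omega+\sum_i\delta_{\mathfrak z_i}$ on $\Sigma_\bp$. We call its mass $\omega(\beta)+\ell$ the \emph{weight} of $\bp$. For a sheet $\sigma$, let $\rho_\sigma$ be the cross-ratio which sends $\sigma(0)$, its mirror image in the double, and $z_0$ to $0$, $\infty$ and $1$. It maps the disk component of the block containing $\sigma$ onto the unit disk. Thus $|\rho_\sigma|<1$ on the interior of that block, and $|\rho_\sigma|=1$ on the rest of $\Sigma_\bp$. Put
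\begin{equation}\label{eq:h}
h_a(\sigma)=\int_{\Sigma_\bp}\big(1-|\rho_\sigma|^a\big)\,d\nu_\bp.
\end{equation}
This number has three properties.
\begin{enumerate}
\item[(H1)] It depends only on $\sigma$ and the block containing it, and not on boundary marked points. Indeed, moving $z_0$ only rotates $\rho_\sigma$.
\item[(H2)] As $a\to\infty$, it increases to the weight of that block.
\item[(H3)] It is continuous under continuation within $\M$. Indeed, the integrand is continuous on the universal curve. If $\bp_i\to\bp$, the area forms converge smoothly away from the nodes and have constant total mass, so $\nu_{\bp_i}\to\nu_\bp$ weakly.
\end{enumerate}

\begin{defn}
Let $c_1,c_2,\dots$ be real numbers, and let $\sigma$ be a sheet of $\bp$ over $\varphi_a$. The pair $(a,\sigma)$ is \emph{active} if
\[
h_a(\sigma)\ge c_a.
\]
It is \emph{strictly active} if $\sigma$ is strict and $h_a(\sigma)>c_a$. We call $\bp$ \emph{$N$-good} if the following hold.
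\begin{enumerate}
\item[(G1)] $\bp$ is regular for the span of the $e_{a,\sigma}$ with $(a,\sigma)$ strictly active, $a\le N$ and $a$ even.
\item[(G2)] The sheets of the strictly active pairs with $a\le N$ and $a$ odd cover $\bp$.
\end{enumerate}
\end{defn}

The odd indices serve only to obtain (O6). Being $N$-good depends only on $c_1,\dots,c_N$, and it implies being $N'$-good for $N'\ge N$. It is an open condition on $\bp\in\M$, by (H3), Proposition \ref{prop:open} and Lemma \ref{lem:cover}.

\begin{lem}\label{lem:block}
\textup{(1)} If every block of $\bp$ is $N$-good, then so is $\bp$.

\textup{(2)} If $u_\bp$ is constant, then $\bp$ is $0$-good.

\textup{(3)} If $\bp$ is a single block of weight greater than $\sup_ac_a$, then it is $N$-good for some $N$.
\end{lem}

\begin{proof}
Cut $\Sigma_\bp$ into blocks, or into irreducible components. Suppose that on each piece the linearized equation is solvable modulo the given forms, with any prescribed value at the entry point. Then it is solvable on $\Sigma_\bp$ with any prescribed value at $z_0$. To see this, solve on the piece containing $z_0$ and proceed outward through the tree, matching the value at each node. This proves (1).

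On a constant component, the operator is the standard $\dbar$ on a trivial bundle. It is onto and its kernel consists of the constants. So the problem is solvable there without any forms, which proves (2).

For (3), let $C$ be a nonconstant component with entry point $y$. Let $\sigma$ be a strict sheet on $C$ over some $\varphi\in\Phi$. Consider the Fredholm operator $\xi\mapsto(D\xi,\xi(y))$ on $W^{1,p}$ sections over $C$, with $p>2$. We claim that the elements $(e(\sigma,f),0)$, $f\in\F$, span its cokernel. Suppose that $(\eta,\theta)$ annihilates them and the image, where $\eta$ is of class $L^{p/(p-1)}$. Then $\eta$ solves the adjoint equation in the interior of $C\setminus\{y\}$ and vanishes on $\sigma(B_1)$. By unique continuation $\eta=0$, and then $\theta=0$. This proves the claim.

By (H2), the pair $(a,\sigma)$ is strictly active for all large $a$ with $\varphi_a=\varphi$. By Proposition \ref{prop:indep}(1), finitely many even such $a$ suffice to span the cokernel, and there is also an odd one. Doing this for each $C$ gives (G1) and (G2).
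\end{proof}

\begin{prop}\label{prop:good}
There is a sequence $c_a\to\infty$ for which every stable disk is $N$-good for some $N$.
\end{prop}

\begin{proof}
We choose integers $0=N_0<N_1<\cdots$ and put
\[
c_a=\lambda-1\qquad\text{for }N_{\lambda-1}<a\le N_\lambda,
\]
in such a way that every stable disk of weight at most $\lambda$ is $N_\lambda$-good. For $\lambda=0$ this is Lemma \ref{lem:block}(2).

Given $N_{\lambda-1}$, put $c_a=\lambda-1$ provisionally for all $a>N_{\lambda-1}$. A block of weight at most $\lambda-1$ is $N_{\lambda-1}$-good. A block of greater weight is $N$-good for some $N$, by Lemma \ref{lem:block}(3). So every stable disk is $N$-good for some $N$. The union of the spaces $\M_{1,\ell}(\beta)$ with $\omega(\beta)+\ell\le\lambda$ is compact. By openness, a single $N_\lambda>N_{\lambda-1}$ works on all of it.

Now let $\bp$ have weight at most $\lambda$ and any number of boundary marked points. Its blocks of weight $0$ are $0$-good. A block of positive weight stays stable when we forget all its boundary marked points except the entry point. This does not affect goodness, and the result lies in the compact union above. Hence $\bp$ is $N_\lambda$-good, by Lemma \ref{lem:block}(1). This conclusion does not involve the provisional values $c_a$ with $a>N_\lambda$.
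\end{proof}

\subsection{Proof of Theorem \ref{thm:exist}}
Fix $c_a$ as in Proposition \ref{prop:good}. For $\bx$ near $\bp$, define
\begin{equation}\label{eq:E}
E_\bp(\bx)=\operatorname{span}_\R\{\,e(\sigma_\bx,f_a):(a,\sigma)\text{ is an active pair of }\bp\,\}.
\end{equation}
An active pair has $c_a\le\omega(\beta)+\ell$, so only finitely many $a$ occur on each moduli space. By Lemma \ref{lem:disjoint}, the spanning set is finite. The set of active pairs is $\Aut^+(\bp)$-invariant, so Lemma \ref{lem:cont} shows that \eqref{eq:E} is well defined and satisfies (O5). The spanning forms are independent at $\bp$ by Proposition \ref{prop:indep}, hence also near $\bp$. Condition (O1) holds because sheets avoid the special points, and (O3) follows from (G1). A constant map has no sheets, so its obstruction space is zero.

\emph{Smoothness.} For $m\ge r+2$, the implicit function theorem shows that the three points $\sigma_\bx(j)$ are $C^r$ functions of $u'\in L^2_m$. By the last part of Lemma \ref{lem:cont}, this holds around every $\bq\in\M$ near $\bp$. By \eqref{eq:form}, the value at a point $y$ of the transported form is a smooth function of $y$, of $u'(y)$, of the domain and of these three points. Composition with a smooth function is smooth on $L^2_m$, so (O2) holds.

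\emph{Semi-continuity.} We claim that, for $\bq\in\M$ near $\bp$, every active pair of $\bq$ is the continuation of an active pair of $\bp$. Otherwise there are $\bq_i\to\bp$ with active pairs $(a,\sigma_i)$ which are not such continuations, and we may take $a$ to be fixed. By Lemma \ref{lem:compact}, a subsequence of the $\sigma_i$ continues a sheet $\sigma$ of $\bp$. By (H3) the pair $(a,\sigma)$ is active, a contradiction. The claim and Lemma \ref{lem:cont} give (O4$'$), and Lemma \ref{lem:shrink} gives (O4).

\emph{Effectivity.} Write $E_\bp(\bp)=E^{\rm even}\oplus E^{\rm odd}$ according to the parity of $a$. By (G1), the operator $D_\bp$ followed by the projection maps the space in (O6) equivariantly onto $E^{\rm odd}$. Suppose $g\in\Aut(\bp)$ acts trivially on $E^{\rm odd}$. It sends the basis vector $e_{a,\sigma}$ to $e_{a,g\circ\sigma}$, so $g\circ\sigma=\sigma$ for every odd active pair. By (G2), $g$ is the identity on every nonconstant component. By stability, each leaf of the dual tree is nonconstant or carries a marked point. So $g$ fixes the leaves, and hence every component and every node. By stability again, it is the identity on the constant components too. This proves (O6).

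\emph{Splitting.} Let $\bp=(\bp_v)\in\M(\mathfrak T)$. The sheets of $\bp$ are exactly the sheets of the $\bp_v$. By (H1), the same is true of the active pairs. If we use the union of auxiliary markings of the $\bp_v$, the continuations agree as well. This proves \eqref{eq:cw}. The labels of the interior marked points were never used, so the data are invariant under relabeling. \qed

\section{Parameters and uniqueness up to pseudo-isotopy}\label{sec:unique}

\subsection{Proof of Theorem \ref{thm:main} for general $P$}
We absorb the parameter into the target, so that Theorem \ref{thm:single} applies as stated. Embed $P$ in a torus $T=\R^d/\Z^d$. Extend $J_t$ to a family over $T$ as in Situation \ref{situ}. This is possible because the Cayley transform identifies the tame complex structures on a symplectic vector space with an open convex set. Put
\[
X'=X\times\C^d/(\Z^d+i\Z^d),\qquad L'=L\times T,\qquad J'_{(x,\,t+is)}=(J_t)_x\oplus i.
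\]
The product symplectic form tames $J'$. A holomorphic nodal disk in the second factor, with boundary on $T$, has zero area and is constant. So the moduli spaces of $(X',L',J')$ are those of the family $\{J_t\}_{t\in T}$.

Run Sections \ref{sec:ex1} and \ref{sec:ex2} for $X'$, with one change. The charts are still charts of $X$, applied to the $X$-component of a map, and the forms \eqref{eq:form} take values in the complex subbundle $TX\subset TX'$. The second component of a stable disk is constant, so only Lemma \ref{lem:block}(3) needs a comment. The linearized operator preserves $TX$. On the quotient it is the standard $\dbar$ for the trivial pair $(\C^d,\R^d)$, which is solvable with any prescribed entry value. We solve there first, and then correct the $TX$-component as before. We obtain a disk-component-wise system for $X'$, to which Theorem \ref{thm:corner} applies.

The obstruction spaces take values in $TX$. Hence every element of a Kuranishi neighborhood has a holomorphic, and so constant, second component. Call its value $\ev_P\in T$. The boundary evaluation maps to $L'$ are then $(\ev_i,\ev_P)$, and in particular $(\ev_P,\ev_0)$ is weakly submersive. Now take the fiber product of each K-space with $P\subset T$. This lowers the dimension by $d-\dim P$, and turns the fiber products over $L'$ into fiber products over $P\times L$. A normalized corner of the result is the fiber product of a normalized corner of the original K-space with one of $P$. This gives \eqref{eq:corner} and (XI). The orientations and signs are those of \cite[Section 8.5]{book}, and the other properties are inherited. \qed

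\subsection{Proof of Theorem \ref{thm:unique}}
Let $E^1$ and $E^2$ be the given systems. Regard $[1,2]$ as an arc in a circle $T$. Extend the family so that $J_t=J_j$ for $|t-j|\le3\delta$, $j=1,2$, where $\delta>0$ is small enough for these two arcs to be disjoint. For $|t-j|<3\delta$, projection to $X$ pulls $E^j$ back to data for $X'$ which satisfy (O1)--(O6) and \eqref{eq:cw}.

We construct a system $E$ for $X'$ as above, and make it independent of $E^j$ over $|t-j|\le2\delta$. To do so, enlarge the sets $K_a$ in the proof of Proposition \ref{prop:indep}, by allowing each linear combination on a curve $(t,\bq)$ over this arc to include an element of $E^j_\bq(\bq)$. The enlarged sets still lie in countable unions of compact sets. Indeed, each moduli space of $J_j$ is covered by finitely many compact sets $Q\subset\U_\bp$. On $Q$ we have $E^j_\bq(\bq)\subset E^j_\bp(\bq)$, by (O4). By (O2), the elements of $E^j_\bp(\bq)$ with $\bq\in Q$ and with a given bound on the $L^2$ norm form a compact family in the $C^\infty$ topology. So the same Baire argument applies.

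At $(t,\bp)$, take the direct sum of
\begin{itemize}
\item $E^j_\bp$, if $|t-j|\le2\delta$;
\item $E_{(t,\bp)}$, if $t$ has distance at least $\delta$ from $\{1,2\}$.
\end{itemize}
At least one summand is always present, which gives (O3) and (O6). The conditions on $t$ are closed, which gives (O4$'$), and hence (O4) by Lemma \ref{lem:shrink}. The other conditions and \eqref{eq:cw} pass to direct sums. All the forms take values in $TX$, so we can restrict to $[1,2]$ as in the previous subsection and obtain a pseudo-isotopy. For $|t-j|<\delta$ only $E^j$ is present. There the pseudo-isotopy is the product of an interval with the K-system of $E^j$. \qed

\begin{thebibliography}{AFOOO}

\bibitem[AFOOO]{AFOOO} M. Abouzaid, K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono,
\emph{Quantum cohomology and split generation in Lagrangian Floer theory}, arXiv:2606.12257.

\bibitem[CM]{CM} K. Cieliebak and K. Mohnke,
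\emph{Symplectic hypersurfaces and transversality in Gromov--Witten theory},
J. Symplectic Geom. 5 (2007), 281--356.

\bibitem[DF]{DF} A. Daemi and K. Fukaya,
\emph{Monotone Lagrangian Floer theory in smooth divisor complements: III}, arXiv:2211.02095.

\bibitem[FOOO1]{book} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono,
\emph{Lagrangian intersection Floer theory: anomaly and obstruction, Part II},
AMS/IP Stud. Adv. Math. 46.2, 2009.

\bibitem[FOOO2]{exp} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono,
\emph{Exponential decay estimates and smoothness of the moduli space of pseudoholomorphic curves},
Mem. Amer. Math. Soc., arXiv:1603.07026.

\bibitem[FOOO3]{I} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono,
\emph{Construction of Kuranishi structures on the moduli spaces of pseudo-holomorphic disks: I},
Surveys in Differential Geometry 22 (2018), 133--190, arXiv:1710.01459.

\bibitem[FOOO4]{II} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono,
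\emph{Construction of Kuranishi structures on the moduli spaces of pseudo-holomorphic disks: II},
arXiv:1808.06106.

\bibitem[FOOO5]{Springer} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono,
\emph{Kuranishi structures and virtual fundamental chains},
Springer Monographs in Mathematics, 2020.

\bibitem[FO]{FO} K. Fukaya and K. Ono,
\emph{Arnold conjecture and Gromov--Witten invariant}, Topology 38 (1999), 933--1048.

\bibitem[HH]{HH} A. Hirschi and K. Hugtenburg,
\emph{Open-closed Deligne--Mumford field theories: geometric foundations}, arXiv:2501.04687.

\bibitem[MS]{MS} D. McDuff and D. Salamon,
\emph{$J$-holomorphic curves and symplectic topology}, 2nd ed.,
Amer. Math. Soc. Colloq. Publ. 52, 2012.

\bibitem[P]{Pa} J. Pardon,
\emph{An algebraic approach to virtual fundamental cycles on moduli spaces of pseudo-holomorphic curves},
Geom. Topol. 20 (2016), 779--1034, arXiv:1309.2370.

\end{thebibliography}

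\end{document}
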